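\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\pr}[2]{\langle #1,#2\rangle}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Tb}{\bar T}
\newcommand{\Wb}{\bar W}
\newcommand{\Cc}{C_0^\infty}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\ls}{\operatorname{ls}}

\title{Generalized bond portfolios with an infinite loan:\\
A short proof of Taflin's counter examples}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Taflin found a Zero-Coupon Bond market in which all optimal wealths, and
also a bounded smooth claim, are hedged by generalized portfolios whose
risky part costs $+\infty$, while the cash positions of approximating
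portfolios can have any limit in $[-\infty,\infty]$. We give a short
elementary proof. The hedge is chosen first and the market price of risk
is computed from it. One formula then yields all the hedges and all their
approximations.

\medskip\noindent
\emph{AMS subject classifications.} Primary 60H05; secondary 60G44, 91G30.

\noindent
\emph{Key words.} Bond markets, generalized integrands, replication,
optimal wealth.
\end{abstract}

\section{Introduction}

This article concerns hedging in bond markets with infinitely many sources
of risk. In such a market the equivalent martingale measure (e.m.m.) can
be unique although some bounded claims are not replicated by any portfolio
that is a continuous linear form on the space of price curves. This was
shown in \cite{BKR} and \cite{BDKR} for jump-diffusion models, and in
\cite{T05} and \cite{BJZ} for models driven by infinitely many Brownian
motions.

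De Donno and Pratelli \cite{DP} recovered completeness by admitting
\emph{generalized portfolios}. These are limits of portfolios of finitely
many bonds, and they may be unbounded linear forms. (See \cite{K} for a
later description of such limits in terms of their gains.) Taflin
\cite[Theorem 3.2]{T11} showed that a generalized portfolio need not have
a meaningful position in the bank account. He constructed a market with
time-independent coefficients in which:
\begin{enumerate}
\item[(a)] A bounded smooth claim has a generalized hedge whose risky part
is a positive smooth density of price $+\infty$ at all times.
\item[(b)] For every admissible utility function, the hedge of the optimal
wealth also has a risky part of infinite price.
\item[(c)] These hedges have approximating sequences whose initial cash
positions tend to any prescribed element of $[-\infty,\infty]$.
\end{enumerate}

Our aim is to simplify the proof. The only earlier proof known to us is
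that of \cite{T11}. It fixes the market price of risk in advance and finds
the hedge by inverting the volatility operator, using the completeness
theory of \cite{T05}. The price of the hedge is then a series, which is
made to diverge by means of a special Sobolev basis and a lemma on zeros
of Laplace transforms. The volatilities are reduced recursively to obtain
(c), and the claim in (a) is built separately from a stochastic
differential equation.

None of these steps is needed if the hedge is chosen first. Let $\varphi$
be a smooth step from $0$ to $1$, and consider a fund that invests the
amount $\varphi(x)\,dx$ in bonds with time to maturity $x$. Its price
$\int\varphi$ is infinite. Its exposures $\gamma^i=\int\varphi\sigma^i$ to
the Brownian motions are square summable, because the volatilities
$\sigma^i$ decay. \emph{We take this vector $\gamma$ as the market price
of risk.} Every optimal wealth is then an increasing function of the gains
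of the fund, so it is hedged by a positive multiple of the fund. A bounded
increasing function gives (a). For (c), we replace the tail of $\varphi$
by a long position followed by a short one, both of bounded height. Their
lengths set the price at will and have almost no effect on the risk.

Several ingredients come from \cite{T11}: the form (\ref{P1}) of the
hedge, the use of small multiples of orthonormal test functions as
volatilities, the truncation of a positive density in (a), and the idea of
adjusting prices at distant maturities. Obtaining all optimal portfolios
from one fund follows the mutual fund theorem of Ekeland and Taflin
\cite{ET}. The simplification comes from the choice of $\gamma$ and from
the bounded height of the adjustment.

We also prove the uniqueness of the risky part, which is asserted in
\cite{T11} without a separate argument. One detail of the printed
statement needs correction: a boundedness requirement in (b) contradicts
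this uniqueness for logarithmic utility. Remarks \ref{rm:bounded} and
\ref{rm:literal} settle this point.

\section{Mathematical set-up and the market model}

We recall the framework of \cite{T11}. Price curves belong to the Sobolev
space $H=H^1([0,\infty[)$. Its dual is $H'$, the pairing
$\pr{\cdot}{\cdot}$ extends $\int_0^\infty fg\,dx$, and
$\partial=d/dx$. Since $\sup|f|\le\|f\|_H$, finite measures belong to
$H'$. We write $\Cc$ for $\Cc(]0,\infty[)$, and distributions are taken on
$]0,\infty[$. The closure of $\Cc$ in $H$ is
$K=\{f\in H\mid f(0)=0\}$.

Let $\TT=[0,\Tb]$. The complete filtered probability space
$(\Omega,P,\mathcal F,(\mathcal F_t)_{t\in\TT})$ is generated by
independent Brownian motions $W^i$, $i\ge1$. A market is specified by:
\begin{itemize}
\item a strictly positive initial curve $p_0\in H^2([0,\infty[)$ with
$p_0(0)=1$;
\item a Hilbert--Schmidt operator $\sigma\colon\ell^2\to H^2([0,\infty[)$,
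$\sigma z=\sum_i z^i\sigma^i$, where the $\sigma^i\in K$ are smooth,
compactly supported, linearly independent and total in $K$;
\item a market price of risk $\gamma\in\ell^2$, which gives the drift
$m=\sigma\gamma$.
\end{itemize}
The discounted price $p_t(x)$ of the bond with time to maturity $x$ obeys
$dp_t=(\partial p_t+p_tm)\,dt+p_t\sigma\,dW_t$. Put $\Wb_t=W_t+\gamma t$
and $B_t=\sum_i\gamma^i\Wb^i_t$. The e.m.m.\ $Q$, under which the $\Wb^i$
are independent Brownian motions, is given by\footnote{In \cite{T11} the
stochastic term in the exponent is printed with the opposite sign. The
sign used here is the one required by Girsanov's theorem.}
\begin{equation}\label{xi}
dQ/dP=\xi_{\Tb}=\exp\bigl(-B_{\Tb}+\tfrac12\|\gamma\|_{\ell^2}^2\Tb\bigr).
\end{equation}
By \cite[Theorem 2.1]{ET}, the price equation has a unique solution. It is
continuous in $H$ and equals
\begin{equation}\label{p}
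p_t(x)=p_0(t+x)\exp\sum_i\Bigl(\int_0^t\sigma^i(t-s+x)\,d\Wb^i_s
-\frac12\int_0^t\sigma^i(t-s+x)^2\,ds\Bigr).
\end{equation}

A portfolio is a progressively measurable $H'$-valued process $\theta$. It
is \emph{admissible}, written $\theta\in\mathsf P$, if
\begin{equation}\label{adm}
E\biggl[\int_0^{\Tb}\Bigl(\|\theta_t\|_{H'}^2
+\sum_i\pr{\theta_t}{p_t\sigma^i}^2\Bigr)dt
+\Bigl(\int_0^{\Tb}|\pr{\theta_t}{p_tm}|\,dt\Bigr)^2\biggr]<\infty .
\end{equation}
Its discounted gains are
$G_t(\theta)=\int_0^t\sum_i\pr{\theta_s}{p_s\sigma^i}\,d\Wb^i_s$. The
Dirac mass $\delta_0$ is the risk-free asset, and it does not contribute
to $G$. A portfolio is \emph{simple} if it is a finite combination of
fixed Dirac masses with bounded predictable coefficients.

Let $\mathcal U$ be the set of linear forms $l$, bounded or not, each
defined on a subspace $\Dom(l)$ of $\mathbb R^{[0,\infty[}$. Let $S(P)$ be
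the space of real semimartingales with the semimartingale topology.
Portfolios $\mu^{(n)}$ \emph{approximate} a $\mathcal U$-valued process
$\mu$ if:
\begin{enumerate}
\item[(C$_1$)] for a.e.\ $(t,\omega)$, we have
$\pr{\mu^{(n)}_t}{f}\to\pr{\mu_t}{f}$ for all $f\in\Dom(\mu_t)$;
\item[(C$_2$)] $Y^n=G(\mu^{(n)})$ converges in $S(P)$ to a process $Y$.
\end{enumerate}
Following \cite{DP}, $\mu$ is a \emph{generalized integrand} if it is
approximated by simple portfolios and is weakly predictable, that is,
$\pr{\mu_t}{f}1_{\{f\in\Dom(\mu_t)\}}$ is predictable for each $f$. The
limit $Y$ is its gains process. For $w\in\mathbb R$, the pair $(w,\mu)$ is
a generalized self-financed portfolio with value process $w+Y$. It is a
\emph{generalized hedging portfolio} of $X$ if
\begin{equation}\label{hedge}
X=w+Y_{\Tb}=w+\int_0^{\Tb}\sum_i\pr{\mu_t}{p_t\sigma^i}\,d\Wb^i_t .
\end{equation}
When $\Cc\subset\Dom(\mu_t)$, the \emph{risky part} $\mu^1_t$ is the
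restriction of $\mu_t$ to $\Cc$.

Besides It\^o calculus, we use three standard facts. First, $S(P)=S(Q)$,
and convergence in this space is implied by $L^2(Q)$-convergence of
$Q$-martingales and implies uniform convergence in probability. Second, if
continuous local martingales starting at $0$ converge uniformly in
probability, then the limit is a continuous local martingale and the
quadratic variations of the differences tend to $0$ in probability. Third,
a pointwise limit on $\Cc$ of a sequence of distributions is a
distribution \cite[Theorem 2.1.8]{H}.

\section{Main results}

Suppose that the portfolios $\mu^{(n)}$ approximate $\mu$. The
self-financed portfolio with initial capital $w$ and risky part
$\mu^{(n)1}$ holds
\begin{equation}\label{an}
a^n_t=\bigl(w+Y^n_t-\pr{\mu^{(n)1}_t}{p_t}\bigr)/p_t(0)
\end{equation}
units of the risk-free asset. The following two properties of $(w,\mu)$,
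introduced in \cite{T11}, say that $\mu$ requires an infinite loan and
that the limit of $a^n$ is arbitrary. Here $\ls$ denotes linear span.

\begin{enumerate}
\item[(P$_1$)] There is a form $\nu\in\mathcal U$ with domain
$\ls(\Cc\cup\{p_0\})$ and $\pr{\nu}{p_0}=0$, whose restriction to $\Cc$ is
a function $\nu^1\in C^\infty([0,\infty[)$ supported in $[3/4,\infty[$,
with $\lim_{x\to\infty}\int_0^x\nu^1p_0\,dy=\infty$. There is a strictly
positive continuous adapted process $\alpha$ such that, a.s.\ for all $t$,
\begin{equation}\label{P1}
\Dom(\mu_t)=\ls(\Cc\cup\{p_t\}),\qquad
\pr{\mu_t}{f}=\alpha_t\pr{\nu}{fp_0/p_t},
\end{equation}
and $\lim_{x\to\infty}\int_0^x\mu^1_tp_t\,dy=\infty$.

\item[(P$_2$)] For each $C\in[-\infty,\infty]$, $\mu$ is approximated by
portfolios $\mu^{(n)}=\mu^{(n)0}+\mu^{(n)1}\in\mathsf P$ such that
$a^n_0\to C$ and, a.s.\ for all $t$:
$\mu^{(n)0}_t$ is a multiple of $\delta_0$;
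$\mu^{(n)1}_t\in\Cc(]1/2,\infty[)$; and $\lim_na^n_t$ exists, is finite if
$C$ is finite, and equals $C$ otherwise.
\end{enumerate}

A utility function $U$ on $]0,\infty[$ is \emph{admissible} if it is
increasing, strictly concave and $C^2$, if $U'$ maps onto $]0,\infty[$,
and if the inverse $I$ of $U'$ is differentiable and satisfies, for some
$k,q>0$,
\begin{equation}\label{I}
|I(z)|+|zI'(z)|\le k(z^q+z^{-q}),\qquad z>0 .
\end{equation}
The optimal final wealths are the random variables
$\hat X=I(y\xi_{\Tb})$, $y>0$.

Let $(w,\mu)$ be a generalized hedging portfolio of $X$. We call its risky
part \emph{unique} if $\tilde\mu^1_t=\mu^1_t$ for a.e.\ $(t,\omega)$,
whenever $(w,\tilde\mu)$ is a generalized hedging portfolio of $X$ that
has a risky part and whose value process is bounded from below or is a
$Q$-martingale. The last condition is the usual exclusion of doubling
strategies.

\begin{theorem}[Taflin]\label{main}
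Let $a>0$ and $p_0(x)=e^{-ax}$. There is a market with this initial curve
in which the following hold.
\begin{enumerate}
\item[A.] Each $\sigma^i$ lies in $\Cc$, the operator
$\sigma\colon\ell^2\to H^2([0,\infty[)$ is Hilbert--Schmidt and injective,
$m\in H^2([0,\infty[)$ and $\gamma\in\ell^2$.

\item[B.] For each admissible $U$ and each $y>0$, the optimal wealth
$\hat X$ has a generalized hedging portfolio $(E_Q[\hat X],\mu)$ with the
properties \textup{(P$_1$)} and \textup{(P$_2$)}. Its risky part is
unique. The process $\alpha$ is uniformly bounded if $zI'(z)$ is bounded.

\item[C.] There is a bounded claim $X$, smooth in the sense of Malliavin,
that has a generalized hedging portfolio $(E_Q[X],\mu)$ with the
properties \textup{(P$_1$)} and \textup{(P$_2$)}, where $\nu^1\ge0$ and
$\alpha$ is uniformly bounded. Its risky part is unique and positive.
\end{enumerate}
\end{theorem}

The proof gives slightly more than \cite{T11}: $a$ is arbitrary, and the
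same $\nu$ serves in B and C, so the risky part is positive in B as well.

\begin{remark}\label{rm:bounded}
In \cite{T11}, uniform boundedness of $\alpha$ is written into (P$_1$),
and hence formally into B for every $U$. This cannot hold together with
uniqueness, in any market. Take $U=\ln$, so that
$\hat X=1/(y\xi_{\Tb})$. By (\ref{hedge}) and (\ref{P1}),
\[
\hat X=w+\int_0^{\Tb}\alpha_t\sum_ie^i\,d\Wb^i_t,\qquad
e^i=\pr{\nu}{p_0\sigma^i},
\]
and $e\in\ell^2$ because the integral exists and $\alpha>0$. If $\alpha$
is bounded, so is the quadratic variation, whence
$E_Q[\exp\hat X]<\infty$. Since $\hat X$ is lognormal, this forces
$\gamma=0$. But then $\hat X$ is constant, and it is also hedged with
risky part $0$. The process $\alpha$ constructed in \cite{T11} is itself
unbounded for $U=\ln$.
\end{remark}

\section{Proofs}

We begin with the market. Take $\psi\in\Cc(]-1,1[)$ with integral $1$. The
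countably many functions $\psi(j(\cdot-r))$, with $j\ge1$ an integer and
$r>1/j$ rational, lie in $\Cc$. A distribution that annihilates them is
zero, since all its regularizations vanish. Orthogonalize these functions
in $L^2$ by the Gram--Schmidt procedure, discarding dependent ones, and
multiply each resulting function by a small positive constant. This gives
nonzero, $L^2$-orthogonal functions $\sigma^i\in\Cc$ such that
\begin{gather}
\text{a distribution that annihilates every $\sigma^i$ is zero},
\label{total}\\
|\partial^j\sigma^i(x)|\le2^{-i}e^{-x},\qquad x\ge0,\quad 0\le j\le i+1 .
\label{decay}
\end{gather}
Fix a smooth function $\varphi\colon\mathbb R\to[0,1]$ that equals $0$ on
$]-\infty,1]$ and $1$ on $[2,\infty[$, and define
\begin{equation}\label{gamma}
\gamma^i=\pr{\varphi}{\sigma^i},\qquad m=\sigma\gamma .
\end{equation}
By (\ref{decay}), $\sigma$ is Hilbert--Schmidt into $H^2$ and
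$|\gamma^i|\le2^{-i}$. Orthogonality makes $\sigma$ injective. By
(\ref{total}), the $\sigma^i$ are total in $K$ and $\gamma\ne0$. So this
is a market, and statement A holds.

Its price curves are smooth. Indeed, integration by parts in (\ref{p})
gives
\[
\ln p_t(x)=-a(t+x)+\sum_i\Bigl(\sigma^i(x)\Wb^i_t
+\int_0^t\bigl(\partial\sigma^i(t-s+x)\Wb^i_s
-\tfrac12\sigma^i(t-s+x)^2\bigr)\,ds\Bigr).
\]
The sum $\sum_i2^{-i}\max_t|\Wb^i_t|$ has finite $Q$-expectation. By
(\ref{decay}), the series and each of its $x$-derivatives therefore
converge uniformly in $(t,x)$, a.s. Hence, a.s.\ for all $t$, both $p_t$
and $1/p_t$ are $C^\infty$.

All our portfolios come from one formula. Given a process $\alpha$ and a
measure $\lambda$, put
\begin{equation}\label{mu}
\pr{\mu^\lambda_t}{f}=\alpha_t\int
\Bigl(\frac{f(x)}{p_t(x)}-\frac{f(0)}{p_t(0)}\Bigr)\lambda(dx).
\end{equation}
Functions are identified with densities. If $\lambda$ is a finite signed
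measure with compact support, then $\mu^\lambda_t\in H'$. For
$\lambda=\varphi$ we take the domain $\ls(\Cc\cup\{p_t\})$, on which the
integrand has compact support. In both cases
\begin{equation}\label{values}
\pr{\mu^\lambda_t}{p_t}=0,\qquad
\pr{\mu^\lambda_t}{f}=\alpha_t\pr{\lambda}{f/p_t}\quad(f\in\Cc),\qquad
\pr{\mu^\lambda_t}{p_t\sigma^i}=\alpha_t\pr{\lambda}{\sigma^i}.
\end{equation}

\begin{lemma}\label{lm}
Let $\alpha$ be continuous and adapted, with $\max_t|\alpha_t|$ in
$L^q(Q)$ for all $q<\infty$, and let $Y_t=\int_0^t\alpha_s\,dB_s$.
\begin{enumerate}
\item[\textup{(i)}] Let $\lambda_n$ be finite signed measures with compact
supports in $]0,\infty[$, such that
\begin{equation}\label{lambda}
\pr{\lambda_n}{f}\to\pr{\varphi}{f}\quad\text{for all }f\in\Cc,\qquad
\sup_n\int e^{-x}\,|\lambda_n|(dx)<\infty .
\end{equation}
Then the $\mu^{\lambda_n}$ belong to $\mathsf P$ and approximate
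$\mu^\varphi$. Their gains $Y^n$ converge to $Y$ in $S(P)$, and also
uniformly on $\TT$, a.s.
\item[\textup{(ii)}] $\mu^\varphi$ is a generalized integrand with gains
$Y$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Condition (C$_1$) follows from (\ref{values}) and (\ref{lambda}),
since $f/p_t\in\Cc$ for $f\in\Cc$. Put
$\gamma_n^i=\pr{\lambda_n}{\sigma^i}$. Then $\gamma^i_n\to\gamma^i$, and
$|\gamma^i_n|\le\mathrm{const}\cdot2^{-i}$ by (\ref{decay}). By
(\ref{values}),
\[
Y^n-Y=\sum_i(\gamma^i_n-\gamma^i)N^i,\qquad
N^i_t=\int_0^t\alpha_s\,d\Wb^i_s .
\]
The martingales $N^i$ all have the same $L^2(Q)$-norm, so
$\sum_i2^{-i}\max_t|N^i_t|$ is in $L^2(Q)$ by Doob's inequality. Dominated
convergence gives $\max_t|Y^n_t-Y_t|\to0$, a.s.\ and in $L^2(Q)$. This
proves (C$_2$).

For (\ref{adm}), note that
$\pr{\mu^{\lambda_n}_t}{p_tm}=\alpha_t(\gamma_n,\gamma)_{\ell^2}$ and
\[
\|\mu^{\lambda_n}_t\|_{H'}\le|\alpha_t|\int
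\bigl(p_t(x)^{-1}+p_t(0)^{-1}\bigr)\,|\lambda_n|(dx).
\]
The variables $1/p_t(x)$ and $dP/dQ$ are lognormal under $Q$, with
parameters that are locally bounded in $(t,x)$. So (\ref{adm}) follows
from H\"older's inequality.

(ii) The Riemann sums
$\lambda_n=n^{-1}\sum_{j=1}^{n^2}\varphi(j/n)\delta_{j/n}$ satisfy
(\ref{lambda}). Each $\mu^{\lambda_n}$ is then a finite combination of
Dirac masses with continuous adapted coefficients. Let $\kappa^n_t$ be the
largest of their moduli, and choose $b_n$ with
$Q(\max_t\kappa^n_t>b_n)\le2^{-n}$. The portfolios
$1_{\{\kappa^n\le b_n\}}\mu^{\lambda_n}$ are simple. By the
Borel--Cantelli lemma they a.s.\ coincide with $\mu^{\lambda_n}$ on $\TT$
for all large $n$. So (C$_1$) persists. So does (C$_2$), since the gains
change by a martingale with second moment
\[
\|\gamma_n\|_{\ell^2}^2\,
E_Q\int_0^{\Tb}\alpha_t^2\,1_{\{\kappa^n_t>b_n\}}\,dt\longrightarrow0 .
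\]
Finally, $f\in\Dom(\mu^\varphi_t)$ means that $f$ is smooth and that
$f/p_t-f(0)/p_t(0)$ vanishes outside some interval $[1/j,j]$. This is a
predictable event, and on it $\pr{\mu^\varphi_t}{f}$ is a limit of
predictable processes. Hence $\mu^\varphi$ is weakly predictable.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Statement A was proved above. We treat B and C together. Both claims have
the form $X=g(B_{\Tb})$, with
\[
g(b)=I\bigl(ye^{-b+\|\gamma\|_{\ell^2}^2\Tb/2}\bigr)\quad\text{in B},
\qquad\qquad g(b)=2+\arctan b\quad\text{in C}.
\]
In both cases $g$ is $C^1$, and $g$ and $g'$ are strictly positive and
grow at most exponentially. In B this follows from (\ref{I}) and from
$U''(I)I'=1$, since $g'(b)=-zI'(z)$, where $z$ is the argument of $I$. In
C, $g$ and all its derivatives are bounded and $B_{\Tb}$ is a Wiener
integral, so $X$ is bounded and smooth.

\medskip\noindent
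\emph{The hedge and \textup{(P$_1$)}.}
Under $Q$, the process $B$ is a multiple of a Brownian motion. The
function $u(t,b)=E_Q[g(b+B_{\Tb}-B_t)]$ solves the backward heat equation
for $t<\Tb$. Both $u$ and $\partial_bu(t,b)=E_Q[g'(b+B_{\Tb}-B_t)]$ are
continuous on $\TT\times\mathbb R$. It\^o's formula gives
\[
X=w+\int_0^{\Tb}\alpha_t\,dB_t,\qquad w=E_Q[X],\qquad
\alpha_t=\partial_bu(t,B_t)=E_Q[g'(B_{\Tb})\mid\mathcal F_t].
\]
The process $\alpha$ is continuous and strictly positive, and it is
uniformly bounded if $g'$ is bounded. By Doob's inequality it satisfies
the hypothesis of Lemma \ref{lm}. With $\mu=\mu^\varphi$, part (ii) of the
lemma shows that $(w,\mu)$ is a generalized hedging portfolio of $X$. Its
value process is the positive martingale $E_Q[X\mid\mathcal F_t]$.

On $\ls(\Cc\cup\{p_0\})$ define
$\pr{\nu}{f}=\int(f/p_0-f(0))\varphi\,dx$. Then $\pr{\nu}{p_0}=0$, and
(\ref{P1}) is (\ref{mu}). The densities $\nu^1=\varphi/p_0$ and
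$\mu^1_t=\alpha_t\varphi/p_t$ are smooth, nonnegative and supported in
$[1,\infty[$. Since $\int\varphi\,dx=\infty$, (P$_1$) holds.

\medskip\noindent
\emph{Property \textup{(P$_2$)}.}
Given any real numbers $c_n$, put
\[
\varphi_n=\varphi-2\varphi(\cdot-r_n)+\varphi(\cdot-s_n),\qquad
r_n=n+|c_n|,\qquad s_n=2r_n-c_n .
\]
As $s_n\ge r_n\ge n$, we have $\varphi_n\in\Cc(]1/2,\infty[)$,
$|\varphi_n|\le2$, and $\varphi_n=\varphi$ on $[0,n]$. So (\ref{lambda})
holds, and the portfolios $\mu^{(n)}=\mu^{\varphi_n}\in\mathsf P$
approximate $\mu$. The identity
$\int(\varphi-\varphi(\cdot-r))\,dx=r$ gives
$\int\varphi_n\,dx=2r_n-s_n=c_n$. Therefore (\ref{mu}) and (\ref{an}) read
\[
\mu^{(n)}_t=-\frac{\alpha_tc_n}{p_t(0)}\,\delta_0
+\frac{\alpha_t\varphi_n}{p_t},\qquad\qquad
a^n_t=\frac{w+Y^n_t-\alpha_tc_n}{p_t(0)} .
\]
The first formula is the required decomposition. In the second, a.s.\ for
all $t$, we have $Y^n_t\to Y_t$ and $\alpha_t>0$. For $C=\pm\infty$, take
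$c_n=\mp n$. For finite $C$, take $c_n=(w-C)/\alpha_0$, which gives
$a^n_0=C$ and a finite limit for every $t$.

\medskip\noindent
\emph{Uniqueness.}
Let $(w,\tilde\mu)$ be as in the definition of uniqueness, with gains
$\tilde Y$, and let $\theta^n$ be simple portfolios approximating
$\tilde\mu$. As the limit of the $G(\theta^n)$, the process $\tilde Y$ is
a continuous $Q$-local martingale. If it is bounded from below, it is a
supermartingale with $E_Q[\tilde Y_{\Tb}]=0$, hence a martingale. So in
either case $\tilde Y_t=E_Q[X\mid\mathcal F_t]-w=Y_t$. The quadratic
variation of $G(\theta^n)-Y$ therefore tends to zero:
\[
\int_0^{\Tb}\sum_i
\bigl(\pr{\theta^n_t}{p_t\sigma^i}-\alpha_t\gamma^i\bigr)^2\,dt
\longrightarrow0\quad\text{in probability}.
\]
Since $p_t\sigma^i\in\Cc$, condition (C$_1$) now gives
$\pr{\tilde\mu_t}{p_t\sigma^i}=\alpha_t\gamma^i=\pr{\mu_t}{p_t\sigma^i}$
for all $i$ and a.e.\ $(t,\omega)$. Moreover $\tilde\mu^1_t$ is a
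distribution, being a pointwise limit of distributions. By (\ref{total}),
$p_t(\tilde\mu^1_t-\mu^1_t)=0$, and so $\tilde\mu^1_t=\mu^1_t$.
\end{proof}

\begin{remark}\label{rm:literal}
If ``unique'' in \cite{T11} is taken to mean only that $\mu$ determines
its own risky part, then the printed statement holds with $\alpha$ bounded
for every $U$. By Remark \ref{rm:bounded} this requires $\gamma=0$, and
our proof covers that case too. The form $f\mapsto\pr{\varphi}{f}$ on
$\Cc$ is unbounded for the norm of $H$, so its kernel is dense in $K$.
Start the Gram--Schmidt procedure from a sequence in this kernel that is
dense in $K$. Then A holds with $\gamma=0$, the claims are constant, and
so is $\alpha=g'(0)>0$. The proofs of Lemma \ref{lm}, (P$_1$) and (P$_2$)
are unchanged. This example also shows why we used (\ref{total}): totality
in $K$ alone does not determine the risky part of a generalized hedge.
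\end{remark}

\end{document}
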